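# Sharp Willmore-type inequalities for arbitrary tori in complex projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xie proved that the Clifford torus in $\mathbb{CP}^2$ is strictly Willmore-stable. Wang, Xie and Zhao then proved that it minimizes the Montiel–Urbano functional $\mathcal W^-$ among Lagrangian tori, but not among all tori. We prove sharp inequalities with no Lagrangian hypothesis. In particular, for every $\lambda\ge7/2$ the Clifford torus is the unique minimizer of the conformal invariant $\mathcal W^-+\lambda\mathcal W^+$ among all immersed tori in $\mathbb{CP}^2$. A second method gives a sharp inequality for all tori in $\mathbb{CP}^n$, with constants independent of $n$.

## 1. Introduction

Give $\mathbb{CP}^n$, $n\ge2$, the metric of holomorphic sectional curvature $4$. Let $f:\Sigma\to\mathbb{CP}^n$ be an immersion of a closed connected oriented surface. Let $B$ be its second fundamental form and $H=\frac12\operatorname{tr}B$. The Kähler angle $\alpha$ is defined by $C=\cos\alpha=\langle Je_1,e_2\rangle$. Throughout,
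$$A=\operatorname{Area}(f),\qquad h=\int|H|^2dA,\qquad c=\int C^2dA,\qquad D=\int_{\{|C|<1\}}|\nabla\alpha|^2dA .$$

The conformal Willmore functional is $\mathcal W=A+h+3c$. In $\mathbb{CP}^2$, Montiel and Urbano [MU] wrote it as the average of two conformal invariants,
$$\mathcal W^+=h+6c,\qquad \mathcal W^-=2A+h .$$
We call $f$ a *Clifford torus* if it is an embedding with image congruent to $\{|z_1|=|z_2|=|z_3|\}\subset\mathbb{CP}^2\subset\mathbb{CP}^n$. A Clifford torus has $H=0$, $C=0$ and area
$$A_0=\frac{4\pi^2}{3\sqrt3}=7.5976\ldots$$

### Previous results

Montiel and Urbano conjectured that the Clifford torus minimizes $\mathcal W^-$, either among all tori or among Lagrangian tori.

* Wang and Xie [WX] proved that it is strictly stable for $\mathcal W$ in $\mathbb{CP}^2$.
* Wang, Xie and Zhao [WXZ] proved $\mathcal W^-\ge2A_0$, and hence $\mathcal W\ge A_0$, for **Lagrangian** surfaces of genus at least one in $\mathbb{CP}^2$. They also found non-Lagrangian deformations of the Clifford torus with $\mathcal W^-<2A_0$.
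* For general tori one can use the standard embedding of $\mathbb{CP}^n$ in Euclidean space (see Section 4). The Willmore inequality in all codimensions, due to Ni and Wang [NW], then gives $\mathcal W\ge 2\pi^2/3\approx6.58$. Conformal area [LY, MR] gives $\mathcal W\ge A_0$ in the hexagonal conformal class.

To my knowledge, no sharp inequality of this type was known for all tori.

### New results

**Theorem 1.** *Let $f:\Sigma\to\mathbb{CP}^2$ be any immersion of a closed oriented surface of genus at least one. Then*

(i) $\ \mathcal W^-+3c+70D\ge2A_0$;

(ii) $\ \mathcal W+\frac65D\ge A_0$.

*If $\Sigma$ is a torus, then also*

(iii) $\ \mathcal W^-+\lambda\mathcal W^+\ge2A_0$ *for every* $\lambda\ge\frac72$;

(iv) $\ \mathcal W\ge A_0$ *whenever $h\le\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant. In particular this holds for every minimal torus.*

*In each case equality holds only for Clifford tori.*

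Lagrangian surfaces have $c=D=0$, so (i) and (ii) contain the two inequalities of [WXZ]. The counterexamples of [WXZ] show that a correction term is necessary in (i), and that (iii) fails for $\lambda=0$.

**Theorem 2.** *For every $\kappa>\frac13$ there is $\varepsilon>0$, independent of $n$, such that every immersed torus in $\mathbb{CP}^n$ with $h+c\le\varepsilon$ satisfies*
$$A+\kappa(h+c)\ge A_0,$$
*with equality only for Clifford tori.*

The torus is not assumed to be close to a Clifford torus, and its conformal class is arbitrary. The threshold $\frac13$ cannot be lowered. Indeed, the tori $\{|z_j|^2=a_j\}$ with $\sum a_j=1$ have $C=0$, $A=4\pi^2\sqrt{a_1a_2a_3}$ and $4|H|^2=\sum a_j^{-1}-9$. Hence $A_0-A\sim h/3$ as $a_j\to\frac13$.

Taking $\kappa=1$ and $\Lambda=\max(1,A_0/\varepsilon)$ gives the following.

**Corollary 3.** *There is an absolute constant $\Lambda$ such that every immersed torus in every $\mathbb{CP}^n$ satisfies $A+\Lambda(h+c)\ge A_0$. In particular, every totally real ($C\equiv0$) minimal torus in $\mathbb{CP}^n$ has area at least $A_0$. Equality holds only for Clifford tori.*

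**What is not proved.** The inequality $\mathcal W\ge A_0$ for all tori is the case $\lambda=1$ of (iii). I obtain it only under the hypothesis of (iv) or of Theorem 2. The bound $A_0$ is sharp throughout, but the coefficients $3$, $70$, $\frac65$ and $\frac72$ are not optimized.

**Methods.** For Theorem 1 we follow [WXZ] in applying the Chern–Lashof inequality to the Hopf lift, and we use their matrix inequality. That inequality applies only to second fundamental forms of Lagrangian type. The new step is a global second-order bound for the determinant integral (Lemma 4).

The proof of Theorem 2, in Sections 5 and 6, is independent of this. It combines a spectral gap for the tautological bundle with Fourier analysis on the conformally equivalent flat torus.

## 2. Surfaces in $\mathbb{CP}^2$ and their Hopf lifts

Put $S=\sin\alpha$. At a point of $\Sigma$, complete an oriented orthonormal tangent frame $e_1,e_2$ to a positive orthonormal frame $e_1,\dots,e_4$. The Kähler form is self-dual, so after rotating $e_3,e_4$ we have
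$$(Je_1)^\perp=Se_3,\qquad (Je_2)^\perp=-Se_4 .$$
Let $B^3,B^4$ be the shape operators, and put $q_m=\frac12(B^m_{11}-B^m_{22})+iB^m_{12}$. Define
$$\eta=\langle H,e_3\rangle-i\langle H,e_4\rangle,\qquad \phi=\tfrac12(q_3-iq_4),\qquad \psi=\tfrac12(q_3+iq_4),\qquad\zeta=\eta-2\psi .$$
The map $(B^3,B^4)\mapsto(\eta,\phi,\psi)\in\mathbb C^3$ is a real linear isomorphism. We have $|\eta|=|H|$ and $|\zeta|=|B^3e_2+B^4e_1|$.

Differentiating $C$ gives $\nabla C=S(B^3e_2+B^4e_1)$, so $|\zeta|=|\nabla\alpha|$ where $S>0$. Almost everywhere on $\{S=0\}$, the tensor $X\mapsto(JX)^\perp$ has zero derivative. There $B(X,JY)=JB(X,Y)$, and so $\zeta=0$. Hence
$$\int|\zeta|^2dA=D.\tag{1}$$

The Gauss and Ricci equations give (see [MU] and [WX, §2.3])
$$\mathcal W^+=4\int|\psi|^2dA+2\pi(\chi+\chi^\perp),\qquad \mathcal W^-=4\int|\phi|^2dA+2\pi(\chi-\chi^\perp),\tag{2}$$
where $\chi$ and $\chi^\perp$ are the Euler numbers of the tangent and normal bundles.

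For a real symmetric $2\times2$ matrix $U$, set
$$\widehat U=\begin{pmatrix}0&S&0\\S&U_{11}&U_{12}\\0&U_{12}&U_{22}\end{pmatrix},\qquad \Phi_S(U)=\int_{\mathbb R}|\det(xI-\widehat U)|\,\varrho(x)\,dx,\qquad\varrho=(1+x^2)^{-3}.$$
With $E=\operatorname{diag}(1,0)$,
$$\det(xI-\widehat U)=x\det(xI-S^2x^{-1}E-U).\tag{3}$$
We will use $\int|x|\varrho=\int|x|^3\varrho=\frac12$ and $\int x^2\varrho=\frac\pi8$.

The Hopf lift of $f$ is a circle bundle over $\Sigma$, immersed in $S^5\subset\mathbb R^6$. Its second fundamental form in $S^5$ equals $B$ on horizontal vectors, $(JX)^\perp$ on the pair $(X,iz)$, and $0$ on $(iz,iz)$.

Take the normal $\nu_\theta=\cos\theta\,e_3+\sin\theta\,e_4$, and rotate $e_1,e_2$ through the angle $-\theta$. The shape operator of the lift is then $\widehat{U_\theta}$, where
$$U_\theta=\operatorname{Re}(\eta e^{i\theta})I+\begin{pmatrix}\operatorname{Re}q&\operatorname{Im}q\\ \operatorname{Im}q&-\operatorname{Re}q\end{pmatrix},\qquad q=\phi e^{3i\theta}+\psi e^{i\theta}.\tag{4}$$
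Write the unit normals in $\mathbb R^6$ as $(xz+\nu_\theta)/\sqrt{1+x^2}$. The integral of the absolute determinant of the shape operator over the normal $2$-sphere is then $2G_S$, where
$$G_S(\eta,\phi,\psi)=\frac12\int_0^{2\pi}\Phi_S(U_\theta)\,d\theta .$$

The Chern–Lashof inequality [CL] says that, for a closed manifold immersed in $\mathbb R^6$, the integral of this absolute determinant over the unit normal bundle is at least $\operatorname{Vol}(S^5)=\pi^3$ times the sum of the Betti numbers. If $\Sigma$ is a null-homologous torus, the lift is a $3$-torus, whose Betti numbers sum to $8$. The fibres have length $2\pi$. As in [WXZ], we obtain
$$\int_\Sigma G_S\,dA\ge2\pi^2=\tfrac{3\sqrt3}{2}A_0 .\tag{5}$$

## 3. Estimates for the determinant integral

All matrix norms are Frobenius norms.

**Lemma 4.** *Let $U$ be symmetric and traceless. There is a linear form $\ell_U$ such that, for every $V=\begin{pmatrix}a&b\\b&d\end{pmatrix}$,*
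$$\Phi_1(U+V)\le\Phi_1(U)+\ell_U(V)+\tfrac14|V|^2+N(V),\qquad N(V)=b^2+d^2+\tfrac27(a^2+b^2).$$
*If $V$ is traceless, $N(V)$ may be replaced by $\frac{73}{128}|V|^2$.*

*Proof.* **Step 1: a bound for fixed $x$.** For $x\ne0$ put $M=xI-x^{-1}E-U$ and $P(t)=\det(M-tV)$. Then $\operatorname{tr}M=2x-1/x$, and $P(0)\neq0$ for all but finitely many $x$. Let $\sigma=\operatorname{sgn}P(0)$, and set
$$\ell_U(V)=\int\sigma P'(0)\,|x|\varrho\,dx,\qquad R(x)=|P(1)|-\sigma\big(P(0)+P'(0)\big).$$
By (3), we must bound $\int R\,|x|\varrho\,dx$.

If $P(0)P(1)\ge0$, then $R=\sigma\det V\le\frac12|V|^2$.

Let $X$ be the open set of $x$ for which $P(0)P(1)<0$. For $x\in X$, the polynomial $P$ has exactly one root $t=t(x)$ in $(0,1)$, and this root is simple. Choose an orthonormal basis $v,v^\perp$ in which
$$M-tV=\begin{pmatrix}0&0\\0&\tau\end{pmatrix},\qquad V=\begin{pmatrix}p&y\\y&w\end{pmatrix}.$$
Then $\tau=\operatorname{tr}M-t(p+w)$ and $p\tau=-P'(t)\ne0$. Also $P(1)=-(1-t)p\tau+(1-t)^2\det V$. Therefore
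$$-\sigma R=2P(1)-\det V=-2(1-t)p\operatorname{tr}M+\Big[2t(1-t)p^2+(1-2t)pw+\big(1-2(1-t)^2\big)y^2\Big].$$
Use $|(1-2t)pw|\le\frac12(1-2t)^2p^2+\frac12w^2$ and $2t(1-t)+\frac12(1-2t)^2=\frac12$. The bracket then has modulus at most $\frac12(p^2+w^2)+y^2=\frac12|V|^2$.

Put $g(x)=|2x^2-1|\varrho(x)$. Integrating in $x$ gives
$$\int R\,|x|\varrho\,dx\le\tfrac14|V|^2+\int_X2(1-t(x))\,|p|\,g(x)\,dx.\tag{6}$$

**Step 2: change of variable.** Differentiate $(M-t(x)V)v=0$ in $x$ and pair with $v=(v_1,v_2)$. This gives $p\,t'(x)=1+v_1^2/x^2$. By the area formula, the last integral in (6) equals
$$\int_0^12(1-t)\sum_{x\in X,\ t(x)=t}\frac{g(x)\,p^2}{1+v_1^2/x^2}\;dt.\tag{7}$$

The vector
$$Y=(Y_0,Y_1,Y_2)=\frac{(v_1/x,\,v_1,\,v_2)}{\sqrt{1+v_1^2/x^2}}$$
is a unit eigenvector of $\widehat{U+tV}$ with eigenvalue $x$. Since $|p|\le|Vv|$, the sum in (7) is at most
$$Z=\sum g(x)\big[(aY_1+bY_2)^2+(bY_1+dY_2)^2\big].$$
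Here $Y$ runs over an orthonormal eigenbasis of $\widehat{U+tV}$, and $x$ is the eigenvalue of $Y$. As $\int_0^12(1-t)\,dt=1$, it suffices to show $Z\le N(V)$.

**Step 3: the spectral sum.** We have $g(x)(1+\frac72x^2)\le1$. To check this, put $u=x^2$. For $u\le\frac12$,
$$(1-2u)(1+\tfrac72u)\le1+\tfrac32u\le(1+u)^3.$$
For $u\ge\frac12$,
$$(1+u)^3-(2u-1)(1+\tfrac72u)=u(u-2)^2+\tfrac u2+2>0 .$$

Every eigenvector satisfies $Y_1=xY_0$. So Cauchy–Schwarz gives
$$g(x)(aY_1+bY_2)^2\le\tfrac27a^2Y_0^2+b^2Y_2^2,$$
and likewise for the pair $(b,d)$. Summing, with $\sum Y_0^2=\sum Y_2^2=1$, gives $Z\le N(V)$.

Now suppose $V$ is traceless. Then $Z=\frac12|V|^2\sum g(x)(Y_1^2+Y_2^2)$. The matrix $\widehat{U+tV}$ is traceless with squared norm at least $2$, so its largest and smallest eigenvalues satisfy $x^2\ge\frac13$.

For such $x$ we have $g\le\max(\frac9{64},\frac{32}{243})=\frac9{64}$, these being the values of $g$ at $x^2=\frac13$ and $x^2=\frac54$. For the middle eigenvalue use $g\le1$. The three weights $Y_1^2+Y_2^2$ lie in $[0,1]$ and sum to $2$. Hence $Z\le\frac12|V|^2(1+\frac9{64})$. ∎

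We use the following result of Wang, Xie and Zhao.

**Matrix inequality** [WXZ, Theorem 3.1]. *For traceless real symmetric $3\times3$ matrices $P_1,P_2$,*
$$\int_{S^2}|\det[\xi,P_1\xi,P_2\xi]|\,d\xi\le\sqrt3\,\big(|P_1|^2|P_2|^2-\langle P_1,P_2\rangle^2\big)^{1/2}.$$

**Proposition 5.** *Let $0\le S\le1$, and put $K=G_S-\sqrt3(1+|\phi|^2)$.*

(a) *If $\eta=2\psi$, then $K\le\frac5{\sqrt3}|\psi|^2+\pi(1-S^2)|\psi|$.*

(b) *In general,*
$$K\le Q(\eta,\psi):=\pi\Big[\tfrac{25}{28}\big(|\eta|^2+2|\psi|^2\big)-\tfrac57\operatorname{Re}(\eta\bar\psi)\Big]\le\tfrac{15\pi}{14}|\eta|^2+\tfrac{5\pi}2|\psi|^2 .$$

(c) *If $\eta=0$, then $K\le\frac{105\pi}{64}|\psi|^2$.*

(d) *The function $K+\frac\pi4|\eta|^2$ is convex in $\eta$.*

*Proof.* The determinant (3) is affine in $S^2$, so $G_S\le S^2G_1+(1-S^2)G_0$. It therefore suffices to prove (a)–(c) for $S=1$ and $S=0$.

(a) Let $S=1$. Let $P_1,P_2$ be the $3\times3$ shape operators for the normals $e_3,-e_4$, in the frame $e_0=iz,e_1,e_2$. Then $P_je_0=e_j$, and $\zeta=0$ means $P_1e_2=P_2e_1$. So the columns of $\xi_0I+\xi_1P_1+\xi_2P_2$ are $\xi,P_1\xi,P_2\xi$.

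The determinant of these columns is unchanged when $P_1,P_2$ are replaced by their traceless parts. The squared norms of those parts sum to $4+4|\phi|^2+\frac{20}3|\psi|^2$. The matrix inequality and AM–GM give, as in [WXZ],
$$G_1(2\psi,\phi,\psi)\le\sqrt3(1+|\phi|^2)+\tfrac5{\sqrt3}|\psi|^2.\tag{8}$$

Multiply $(\phi,\psi)$ by $s$ in (8), divide by $s^2$, and let $s\to\infty$. This yields
$$\tfrac14\int_0^{2\pi}|\det U_\theta|\,d\theta\le\sqrt3|\phi|^2+\tfrac5{\sqrt3}|\psi|^2 .$$
For $S=0$, the determinant (3) is $x^3-2x^2\operatorname{Re}(\eta e^{i\theta})+x\det U_\theta$. The triangle inequality gives
$$G_0\le\tfrac\pi2+\pi|\psi|+\sqrt3|\phi|^2+\tfrac5{\sqrt3}|\psi|^2.$$
Since $\frac\pi2<\sqrt3$, this proves (a).

(b), (c) Let $S=1$. Split (4) as $U^0_\theta+V_\theta$, where $U_\theta^0$ contains only the $\phi$-term. Then $U_\theta^0$ is traceless and has period $2\pi/3$, while $V_\theta+V_{\theta+2\pi/3}+V_{\theta+4\pi/3}=0$. Hence the linear term of Lemma 4 integrates to zero in $\theta$.

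By (8), the term $\Phi_1(U^0_\theta)$ contributes at most $\sqrt3(1+|\phi|^2)$ to $G_1$. The entries $a,b,d$ of $V_\theta$ have mean squares
$$\tfrac12|\eta+\psi|^2,\qquad\tfrac12|\psi|^2,\qquad\tfrac12|\eta-\psi|^2 .$$
Lemma 4 now gives $K\le Q$, and its traceless case gives (c). The second inequality in (b) follows from $|\eta\psi|\le\frac14|\eta|^2+|\psi|^2$.

For $S=0$, use $|\det(xI-U_\theta)|\le(x-\operatorname{Re}(\eta e^{i\theta}))^2+|q|^2$. This gives
$$G_0\le\tfrac\pi2\big(1+|\phi|^2+\tfrac12|\eta|^2+|\psi|^2\big).$$
Both (b) and (c) follow, since $Q\ge\frac\pi4(|\eta|^2+2|\psi|^2)$.

(d) For a $2\times2$ matrix $M$, the function $P(s)=\det(M-sI)$ is a monic quadratic. So $|P|+s^2=2\max(P,0)+(s^2-P)$ is convex. Apply this in (3) with $s=\operatorname{Re}(\eta e^{i\theta})$ and integrate. ∎

## 4. Proof of Theorem 1

Divide (i) and (iii) by $2$. All four left sides are then at least $A+\frac12h+\frac32c$.

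**Reductions.** The degree of $f$ is $\frac1\pi\int C\,dA$. If it is nonzero, then
$$A+\tfrac32c\ge\sqrt6\int|C|\,dA\ge\sqrt6\,\pi>A_0 .$$

The map $[z]\mapsto zz^*/\sqrt2$, $|z|=1$, embeds projective space isometrically in the Hermitian matrices. Its second fundamental form sends a unit vector $X$ to $\sqrt2(XX^*-zz^*)$. So its composition with $f$ has squared mean curvature $|H|^2+3+C^2$.

By Li and Yau [LY], a closed non-embedded surface in Euclidean space has total squared mean curvature at least $8\pi$. Thus, if $f$ is not an embedding,
$$A+\tfrac13(h+c)\ge\tfrac{8\pi}3>A_0 .$$

We may therefore assume that $f$ is a null-homologous embedding. Then $\chi^\perp=0$.

If the genus is at least two, then (2) gives
$$4\pi\le\int\big(4|\psi|^2-|\eta|^2\big)dA\le\int\big(|\zeta|^2+2|\eta||\zeta|\big)dA .$$
By (1), the right side is at most $\frac12(h+6D)$. It is also at most $\frac{1+\sqrt5}2(h+D)$. Hence $h+6D\ge8\pi>2A_0$ and $h+D>7.7>A_0$, so (i) and (ii) hold strictly.

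**Tori.** Now let $\Sigma$ be a torus. From (1), (2) and $|\eta|^2=|2\psi+\zeta|^2$ we obtain
$$\int|\phi|^2=\tfrac A2+\tfrac h4,\qquad\int|\psi|^2=\tfrac h4+\tfrac{3c}2,\qquad4\int\operatorname{Re}(\zeta\bar\psi)=-6c-D.\tag{9}$$
Decimal coefficients below are rounded up.

*Proof of (iii).* By (5), (9) and Proposition 5(b),
$$\tfrac{3\sqrt3}2A_0\le\tfrac{3\sqrt3}2A+\Big(\tfrac{\sqrt3}4+\tfrac{95\pi}{56}\Big)h+\tfrac{15\pi}4c .$$
So $A_0\le A+2.22h+4.54c$. On the other hand, $\frac12(\mathcal W^-+\lambda\mathcal W^+)\ge A+2.25h+10.5c$.

*Proof of (i) and (ii).* For $0<s<1$, write $\eta=(1-s)\,2\psi+s\,(2\psi+\zeta/s)$. Parts (d), (a) and (b) of Proposition 5 give
$$K\le(1-s)\Big(\tfrac5{\sqrt3}|\psi|^2+\pi C^2|\psi|\Big)+s\,Q(2\psi+\zeta/s,\psi)+\tfrac\pi4\big(\tfrac1s-1\big)|\zeta|^2 .$$
Use $\pi C^2|\psi|\le\frac15|\psi|^2+\frac{5\pi^2}4C^2$, and put $m=(1-s)(\frac5{\sqrt3}+\frac15)+\frac{55\pi}{14}s$. Then
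$$K\le m|\psi|^2+\tfrac{20\pi}7\operatorname{Re}(\zeta\bar\psi)+\pi\big(\tfrac8{7s}-\tfrac14\big)|\zeta|^2+\tfrac{5\pi^2}4(1-s)C^2 .$$
Integrating, and using (5) and (9),
$$\tfrac{3\sqrt3}2(A_0-A)\le\tfrac{\sqrt3+m}4\,h+\Big(\tfrac{3m}2-\tfrac{30\pi}7+\tfrac{5\pi^2}4(1-s)\Big)c+\pi\Big(\tfrac8{7s}-\tfrac{27}{28}\Big)D .$$
For $s=\frac1{25}$ we have $m<3.457$, and for $s=\frac35$ we have $m<8.640$. These two choices give
$$A_0\le A+0.4994h+1.38c+33.4D,\qquad A_0\le A+0.999h+1.71c+1.14D .$$
They imply (i) and (ii) respectively.

Equality in (i), (ii) or (iii) forces $h=c=0$ and $A=A_0$. By Theorem 2, $f$ is then a Clifford torus.

*Proof of (iv).* Write $\eta=\frac{99}{100}\cdot0+\frac1{100}(100\eta)$. Parts (d), (c) and (b) of Proposition 5 give $K\le5.182|\psi|^2+O(|\eta|^2)$. By (5) and (9),
$$A_0\le A+2.992c+O(h).$$
If $\mathcal W\le A_0$, it follows that $c=O(h)$. For small $\varepsilon_0$, Theorem 2 with $\kappa=1$ applies and shows that $f$ is a Clifford torus. ∎

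## 5. A spectral gap in $\mathbb{CP}^n$

From now on $\langle\,,\rangle$ is the Hermitian product on $\mathbb C^{n+1}$, linear in the first slot. We assume that $A\le A_0$ and that $\delta=(h+c)^{1/2}$ is small. All implied constants are absolute.

Since $|\int C\,dA|\le\sqrt{A_0}\,\delta<\pi$, the map $f$ has degree zero. It therefore has a global lift $z:\Sigma\to S^{2n+1}$. Put
$$\mathcal A=\operatorname{Im}\langle dz,z\rangle,\qquad d_{\mathcal A}=d-i\mathcal A,\qquad\Delta_{\mathcal A}=-d_{\mathcal A}^*d_{\mathcal A}.$$
We identify tangent vectors of $\mathbb{CP}^n$ with their horizontal lifts. Then
$$d_{\mathcal A}z=df,\qquad d\mathcal A=2C\,dA,\qquad\Delta_{\mathcal A}z=-2z+2H.\tag{10}$$

**Proposition 6.** *We have $A\ge2\pi-O(\delta)$. The least eigenvalue $\mu$ of $-\Delta_{\mathcal A}$ on complex functions satisfies $\mu\ge2-O(\delta)$.*

The proof compares $\Sigma$ with the totally geodesic $\mathbb{RP}^2$, in the spirit of the kernel comparison of Cheng, Li and Yau [CLY].

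*Proof.* Let $s$ be an eigenfunction for $\mu$, normalized so that $\max|s|=|s(p)|=1$. Put $F=\langle z,z(p)\rangle$ and $t=|F|=\cos r$, where $r$ is the ambient distance to $f(p)$.

Where $0<t<1$, let $N$ be the ambient gradient of $r$, and write $\langle df,N\rangle=dr+i\omega$. Set
$$\nu=|N^\perp|,\qquad j=|\omega|=|(JN)^\top|,\qquad \xi=dr\cdot\omega .$$
Then $|dr|^2=1-\nu^2$, $\ j\le\nu+|C|$ and $|\operatorname{Re}\langle H,N\rangle|\le\nu|H|$.

For horizontal $X$ we have $\langle X,z(p)\rangle=-(F/t)\sin r\,\langle X,N\rangle$. So (10) gives
$$d_{\mathcal A}F=-\frac Ft\sin r\,(dr+i\omega),\qquad\Delta t=-2t+\frac{1-t^2}t\,j^2-2\sin r\operatorname{Re}\langle H,N\rangle.\tag{11}$$

**Step 1: monotonicity.** From (11),
$$\Delta\log\sin r=-1+\nu^2-j^2+2\nu^2\cot^2r+2\cot r\operatorname{Re}\langle H,N\rangle .$$
This also holds almost everywhere on $\{F=0\}$ if we set $\nu=1$ and $j=0$ there.

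Let $m_0$ be the number of preimages of $f(p)$. The left side, taken away from these points, integrates to $-2\pi m_0$. Put
$$\rho=2\nu^2\cot^2r+|\nu^2-j^2| .$$
This function is bounded, because $\nu=O(r)$ near each preimage (with a constant depending on $f$). Since $j^2-\nu^2\le2|C|$,
$$\int\rho\le A-2\pi m_0+4\int|C|+\sqrt2\,\delta\Big(\int\rho\Big)^{1/2}.$$
As $A_0<4\pi$, for small $\delta$ we get $m_0=1$ and
$$0\le\int\rho\,dA\le A-2\pi+O(\delta).\tag{12}$$
This proves the first assertion.

**Step 2: an approximate Green function.** We may assume $0\le\mu<2$. Define
$$\gamma_m=\prod_{l\ge m}\Big(1+\frac{2-\mu}{2l(2l+3)}\Big)^{-1},\qquad L(t)=\sum_{m\ge1}\gamma_m\frac{t^{2m}}{2m},\qquad\Gamma=tL .$$
Then $0<\gamma_m\le1$ and $\gamma_m\to1$. Comparing coefficients gives
$$(1-t^2)\Gamma''-2t\Gamma'+\mu\Gamma=3\gamma_1t$$
and
$$0\le L\le-\log\sin r,\qquad0\le L'\le\frac t{1-t^2},\qquad0\le\Gamma''-3L'\le\frac{2t^3}{(1-t^2)^2}.$$
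Moreover, $(1-t^2)L'\to1$ as $t\to1$.

The function $FL(t)$ is smooth away from $p$. By (10) and (11),
$$(\Delta_{\mathcal A}+\mu)(FL)=3\gamma_1F-\frac Ft(R_1+R_2),$$
where
$$R_1=(1-t^2)\Big[(\Gamma''-3L')\nu^2+L'(\nu^2-j^2)+2L'(\nu^2-i\xi)\Big],$$
$$R_2=2\sin r\,\big(L\langle H,N\rangle+tL'\operatorname{Re}\langle H,N\rangle\big).$$
On $\{F=0\}$ the left side vanishes, and we take $R_1=R_2=0$.

Since $|\xi|\le\nu\sqrt{1-\nu^2}+|C|$, we have $|\nu^2-i\xi|\le\nu+|C|$. Also $2t\nu\le2\nu\cot r\le\sqrt{2\rho}$. Hence
$$|R_1|\le\rho+\sqrt{2\rho}+2|C|,\qquad|R_2|\le2|H|(1+\sqrt\rho).$$

**Step 3: pairing with $s$.** Green's formula on the complement of a shrinking disc about $p$ gives
$$\int\bar s\,(\Delta_{\mathcal A}+\mu)(FL)\,dA=2\pi\,\overline{s(p)}.$$
Using $|s|\le1$ and (12),
$$2\pi\le3\Big|\int\bar sF\Big|+(A_0-2\pi)+\sqrt{2A_0(A_0-2\pi)}+O(\delta)\le3\Big|\int\bar sF\Big|+5.79+O(\delta).$$
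So $|\int\bar sF|\ge\frac1{10}$ for small $\delta$. Finally, (10) gives
$$(2-\mu)\int\bar sF=2\int\bar s\,\langle H,z(p)\rangle=O(\delta).$$
Hence $2-\mu=O(\delta)$. ∎

## 6. Proof of Theorem 2

We need Wente's inequality with a constant independent of the surface. On a closed surface,
$$d{*}d\beta=dv\wedge dw\quad\Longrightarrow\quad\operatorname{osc}\beta\le\|dv\|_2\|dw\|_2.\tag{13}$$
We recall the level-set argument of Topping [T]. On a nonempty regular level set $\gamma$ of $\beta$,
$$\int_\gamma|d\beta|=\Big|\int_\gamma v\,dw\Big|\le\int_\gamma|dv|\int_\gamma|dw|\le\Big(\int_\gamma|d\beta|\Big)\Big(\int_\gamma\frac{|dv|^2}{|d\beta|}\int_\gamma\frac{|dw|^2}{|d\beta|}\Big)^{1/2}.$$
Divide by $\int_\gamma|d\beta|$ and integrate over the levels. The coarea formula and Cauchy–Schwarz give (13).

Suppose Theorem 2 fails for some $\kappa>\frac13$. Then there is a sequence of non-Clifford tori, with $n$ allowed to vary, such that $\delta\to0$ and
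$$A+\kappa\delta^2\le A_0.\tag{14}$$
The symbol $o(1)$ refers to this sequence, and $o(X)$ means $o(1)X$.

**Step 1: Fourier moments.** As in [LY, MR], parametrize $\Sigma$ conformally by a flat torus $\mathbb R^2/\mathcal L$ of area one, with $dA=e^{2u}dx$. Norms are taken in the flat metric unless stated otherwise.

After changing the lift, the Hodge decomposition gives $\mathcal A=\mathcal A_0+{*}d\beta$, with $\mathcal A_0$ constant and $\int\beta\,dx=0$. Put $d_0=d-i\mathcal A_0$ and $b=\|d\beta\|_2^2$. Then
$$d_0z=df+i({*}d\beta)z,\qquad b=-2\int\beta C\,dA.\tag{15}$$

Let $\mathcal K=2\pi\mathcal L^*-\mathcal A_0$, a translated lattice of covolume $4\pi^2$. For $k\in\mathcal K$ put $E_k=e^{i(k+\mathcal A_0)\cdot x}$, so that $d_0E_k=ikE_k$. Write $z=\sum_k v_kE_k$ and $w_k=|v_k|^2$. By Parseval's identity, (15) and conformality,
$$\sum w_k=1,\qquad\sum w_kk=0,\qquad\sum w_k\,k\otimes k=A\,I+\int{*}d\beta\otimes{*}d\beta\,dx.\tag{16}$$
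In particular, $\sum w_k|k|^2=2A+b$. Testing Proposition 6 on $E_k$ gives
$$|k|^2+b\ge2A-O(\delta)\qquad\text{for all }k\in\mathcal K.\tag{17}$$

Choose $k$ with $|k|^2\le2A+b$, and put $\tilde z=z\bar E_k$. Then $\|d\tilde z\|_2^2\le4A+2b$, and
$$d{*}d\beta=2\sum_l d\operatorname{Re}\tilde z_l\wedge d\operatorname{Im}\tilde z_l .\tag{18}$$
By (13), $\|\beta\|_\infty\le4A+2b$. So (15) gives $b\le O(\delta)(1+b)$, and hence $b=O(\delta)$.

**Step 2: the lattice is almost hexagonal.** By (16) and (17), $\sum w_k\big||k|^2-2A\big|=o(1)$. So there is an annulus $\big||k|^2-2A\big|\le o(1)$ outside which $\sum w_k(1+|k|^2)=o(1)$.

By (16) and $A\ge2\pi-o(1)$, the points of $\mathcal K$ in this annulus are not collinear. Choose three non-collinear ones, $k_1,k_2,k_3$. The area of their triangle is a positive integer multiple of $2\pi^2$. Since the triangle lies in a disc of squared radius $2A+o(1)$, its area is at most
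$$\tfrac{3\sqrt3}4(2A+o(1))\le2\pi^2+o(1).$$

It follows that $A\to A_0$ and that the area is exactly $2\pi^2$. So $k_2-k_1$ and $k_3-k_1$ form a basis of $2\pi\mathcal L^*$. Also, the triangle is asymptotically equilateral and centred at $0$. Consequently:

* every other $k\in\mathcal K$ has $|k|^2\ge8A_0-o(1)$;
* the first positive eigenvalue of the flat torus is $6A_0+o(1)$.

Put $\mathcal E=\sum_{k\ne k_1,k_2,k_3}w_k|k|^2$, so that $\mathcal E=o(1)$. Let $a_j=\frac13+y_j$ be the barycentric coordinates of $0$ in the triangle. Then $\sum y_j=0$ and $y=o(1)$. Let $T=\sum a_jk_j\otimes k_j$. By (16),
$$w_{k_j}=a_j+O(\mathcal E),\qquad T=A\,I+O(\mathcal E+b).$$

The $3\times3$ matrix with columns $\sqrt{a_j}\,(1,T^{-1/2}k_j)$ has orthonormal rows. Its columns therefore have length one, and its determinant is $\pm1$. This gives
$$w_{k_j}|k_j|^2=A(1-a_j)+O(\mathcal E+b),\tag{19}$$
$$\sqrt{\det T}=4\pi^2\sqrt{a_1a_2a_3}=A_0\Big(1-\big(\tfrac94+o(1)\big)|y|^2\Big).$$

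Let $P(k)=|k|^2+(\text{affine terms})$ be the quadratic that vanishes at $k_1,k_2,k_3$. At all other points of $\mathcal K$ we have $P(k)\ge\frac12|k|^2$. The weights $w_k$ and $a_j$ have the same mass and mean, so
$$2A+b-\operatorname{tr}T=\sum w_kP(k)\ge\tfrac12\mathcal E.$$
Since $\operatorname{tr}T\ge2\sqrt{\det T}$,
$$A\ge A_0-\big(\tfrac94+o(1)\big)A_0|y|^2-\tfrac12b+\tfrac14\mathcal E.\tag{20}$$
It remains to bound $b$ and $y$.

**Step 3: the bound for $b$.** Let $z_0=\sum_jv_{k_j}E_{k_j}$. Taking the Fourier coefficient of $|z|^2=1$ at $k_i-k_j$ shows that $\langle v_{k_i},v_{k_j}\rangle=O(\sqrt{\mathcal E})$ for $i\neq j$. So there are orthonormal vectors $u_j$ such that $z_*=3^{-1/2}\sum u_jE_{k_j}$ satisfies
$$\|z-z_*\|_2+\|d_0(z-z_*)\|_2=o(1).\tag{21}$$
In particular, $\|e^{2u}-A_0\|_1=o(1)$. We also have $|d_0z_0|^2=2A_0+o(1)$ uniformly.

Use (18) with $k=k_1$. Its right side vanishes when $z$ is replaced by $z_*$. By bilinearity, (13) and (21) give $\|\beta\|_\infty=o(1)$.

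By (15), $\sqrt2\,e^u\le|d_0z_0|+|d_0(z-z_0)|$. The flat Poincaré inequality then yields
$$\|\beta e^u\|_2\le\big(6^{-1/2}+o(1)\big)\sqrt b+o(\sqrt{\mathcal E}).$$
Since $b\le2\sqrt c\,\|\beta e^u\|_2$ by (15), we conclude that
$$b\le\big(\tfrac23+o(1)\big)c+o(\mathcal E).\tag{22}$$

**Step 4: the bound for $y$.** Put
$$\hat v_j=v_{k_j}/|v_{k_j}|,\qquad F_j=\langle z,\hat v_j\rangle,\qquad I_j=\|d_{\mathcal A}F_j\|_2^2,\qquad m_j=\operatorname{Re}\int\bar F_j\langle H,\hat v_j\rangle\,dA .$$

We first bound $I_j$ from below. By (21) and $|F_j|\le1$, we have $\operatorname{Im}(\bar F_jd_0F_j)=\frac13k_j+o(1)$ in $L^2$. Since ${*}d\beta$ has mean zero, $I_j\ge\|d_0F_j\|_2^2-o(\sqrt b)$. By (19) and (22),
$$I_j\ge A\big(\tfrac23-y_j\big)-o(\delta+\sqrt{\mathcal E}).\tag{23}$$

For an upper bound, let $e_1,e_2$ be an oriented orthonormal frame of the induced metric. Put $\Theta_j=\operatorname{Im}\big(\langle e_1,\hat v_j\rangle\overline{\langle e_2,\hat v_j\rangle}\big)$. The vectors $e_1,e_2$ are orthogonal to $z$, and $\langle e_1,e_2\rangle=-iC$. Projecting $\hat v_j$ onto the complex span of $z,e_1,e_2$ gives
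$$|\langle e_1,\hat v_j\rangle|^2+|\langle e_2,\hat v_j\rangle|^2\le1-|F_j|^2+2|C\Theta_j| .$$

We have $|\Theta_j|\le1$. Also $\int|\Theta_j|\,dA=o(1)$, because $d_{\mathcal A}F_j=3^{-1/2}ik_jE_{k_j}+o(1)$ in $L^2$. Therefore
$$I_j\le A-\int|F_j|^2dA+o(\delta).$$
On the other hand, (10) gives $I_j=2\int|F_j|^2dA-2m_j$. Together these yield $3I_j\le2A-2m_j+o(\delta)$. Comparing with (23),
$$y_j\ge\frac{2m_j}{3A}-o(\delta+\sqrt{\mathcal E}).\tag{24}$$

The function $\sum F_j\hat v_j-z$ is bounded and is $o(1)$ in $L^2(dx)$, hence also in $L^2(dA)$. Since $\langle H,z\rangle=0$, it follows that $\sum m_j=o(\delta)$. As $\sum y_j=0$, the three inequalities (24) are equalities up to $o(\delta+\sqrt{\mathcal E})$.

The vectors $\hat v_j$ are asymptotically orthonormal, and $\int|F_j|^2dA=\frac13A_0+o(1)$. By Cauchy–Schwarz, $\sum m_j^2\le(\frac13A_0+o(1))h$. Thus
$$|y|^2\le\frac{4h}{27A_0}+o(\delta^2+\mathcal E).\tag{25}$$

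**Conclusion.** Substituting (22) and (25) into (20) gives
$$A\ge A_0-\big(\tfrac13+o(1)\big)\delta^2+\big(\tfrac14-o(1)\big)\mathcal E .$$
Since $\kappa>\frac13$, comparison with (14) forces $\delta=\mathcal E=0$ far along the sequence. Then $y=0$ and $z=\sum_jv_{k_j}E_{k_j}$, where the $v_{k_j}$ are orthogonal and $|v_{k_j}|^2=\frac13$.

Because $k_2-k_1$ and $k_3-k_1$ form a basis of $2\pi\mathcal L^*$, the map $f$ is an embedding onto a Clifford torus. This contradiction proves Theorem 2. ∎
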